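\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{ssect}[subsection]{}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remq}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Kb}{{\overline{K}}}
\newcommand{\kb}{{\bar{k}}}
\newcommand{\Qlb}{\overline{\Q_l}}
\newcommand{\Qllb}{\overline{\Q_{l_\lambda}}}
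\newcommand{\Dbc}{D^b_c}
\newcommand{\RG}{R\Gamma}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On independence of $l$ over finite and local fields,\\ without alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabber showed that the six operations preserve compatible systems of $l$-adic
complexes over a finite field. Zheng extended this to local fields and to
complexes equivariant under a finite group. We give a short proof of Zheng's
theorem in its full generality. Alterations are not used: stable reduction of
curves is enough for direct images with compact support, and duality then
follows with the help of a double cover of projective space. The same cover
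yields stability under nearby cycles. Gabber's theorem is reproved along the way.
\end{abstract}

\section*{Introduction}

A family of $l$-adic complexes, with $l$ varying, on a scheme of finite type over
a finite field is called compatible if its local Frobenius traces do not depend
on~$l$. By a theorem of Gabber \cite[Th.~2]{Fujiwara}, this property is preserved
by the six operations. Over a local field one uses the Weil group in place of the
powers of Frobenius. After work of Ochiai \cite{Ochiai} and Vidal \cite{Vidal} on
cohomology with constant coefficients, Zheng \cite[1.16]{Zheng} proved stability
under the six operations over both kinds of fields, with actions of finite groups
allowed.

Zheng's proof rests on Gabber's refinement \cite[4.4]{Vidal} of de Jong's
equivariant alterations \cite{deJong}, and on the study of tame direct images and
nearby cycles along normal crossing divisors in \cite{Zheng-int}. We know of no
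other proof over local fields. The later work of Lu and Zheng \cite{LZ} takes the
theorem as an input, and Guignard \cite{Guignard}, who treats a more restrictive
class of systems, again uses equivariant alterations.

Our purpose is to prove the same theorem (\ref{theo.main} below) without these
tools. Apart from the general theorems of \'etale cohomology, the trace formula
among them, we use only two classical facts about curves, stated in
\ref{ss.curves}: stable reduction, and the description of a node and of its
vanishing cycles with constant coefficients.

There are two simplifications. The first is to treat one Weil element $\sigma$ at
a time and to work over its fixed field~$F$. All algebraic extensions of $F$ are
unramified, so that pointed curves have stable models over $F$ itself and nearby
cycles are ordinary complexes on a scheme over a finite field~$\F_q$. The second
is that a special fibre has only finitely many $\F_q$-points. On a double cover
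which is split at one of them and inert at all the others, the trace formula
reduces to twice a single local term. Local traces thus become global traces, on
which duality just replaces $\sigma$ by $\sigma^{-1}$. This works in any
dimension, whatever the singularities of the cover and the ramification of the
complexes.

The definitions and the theorem are in \S~\ref{s1}. In \S~\ref{s2} we remove the
group actions and reduce to two assertions over $F$: (A), on cohomology with
compact support, and (B), on duality. We prove (A) in \S~\ref{s3}. In
\S~\ref{s4} we deduce (B) from (A), by showing that compatibility can be tested
on nearby cycles.

Several ideas are borrowed. The twisting in \S~\ref{s2} is due to Deligne and
Lusztig \cite[proof of 3.3]{DL} and was applied to this problem in
\cite[\S~2]{Zheng}, where the formal reductions of \ref{prop.red} also have
counterparts. The plan of \S~\ref{s3} (fibre by curves, trivialize modulo a power
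of $l$, take nearby cycles on a semistable model) is that of
\cite[3.9, 4.11]{Zheng}, and the logarithm used at the nodes is Grothendieck's.
Weil elements are regarded as Frobenius elements of larger fields, in order to
compute with curves, in \cite{DD} and \cite{BDW}. Combining global duality with
twists that separate points goes back to Deligne \cite[9.8]{Deligne}, who uses
highly ramified characters on a curve, and to Gabber, who uses the Lang isogeny
of an abelian variety (see \cite{Fujiwara}, \cite{Zheng-Gabber}). We have not
found the double cover argument \ref{prop.balls} or the criterion
\ref{prop.conv} in the literature.

\section{Compatible systems and the six operations}\label{s1}

\begin{ssect}
Let $k$ be a finite field of characteristic $p$. Let $K$ be either $k$ (the
\emph{finite case}) or the fraction field of an excellent henselian discrete
valuation ring $\cO_K$ with residue field $k$ (the \emph{local case}). Fix an
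algebraic closure $\Kb$, with residue field $\kb$; in the finite case $\kb=\Kb$.
The Weil group $W$ consists of the $\sigma\in\Aut(\Kb/K)$ which act on $\kb$ as
an integral power of the geometric Frobenius of $k$. The exponent is the
\emph{degree} of $\sigma$.

Fix a field $E$ of characteristic $0$, a set $I$, and for each $\lambda\in I$ a
prime $l_\lambda\ne p$ and an embedding $\iota_\lambda:E\to\Qllb$.
\end{ssect}

\begin{ssect}
We consider pairs $(X,G)$, where $X$ is a $K$-scheme of finite type, not
necessarily separated, and $G$ is a finite group acting on the right by
$K$-automorphisms. A morphism $(f,\alpha):(X,G)\to(Y,H)$ consists of a
homomorphism $\alpha:G\to H$ and an $\alpha$-equivariant $K$-morphism $f$. We use
the equivariant categories $\Dbc(X,G,\Qlb)$, with their six operations and their
duality $D$ (see \cite{Ekedahl} and, for the equivariant definitions,
\cite[1.3, 1.5]{Zheng}). The functors $R(f,\alpha)_!$ and $R(f,\alpha)^!$ are
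considered only for separated $f$. By definition
\begin{equation}\label{eq.alpha}
R(f,\alpha)_*=\alpha_*R(f,\Id)_*,\qquad
R(f,\alpha)_!=\alpha_*R(f,\Id)_!,\qquad
\alpha_*L=\Bigl(\bigoplus_{s\in H}s^*L\Bigr)^G .
\end{equation}
Biduality gives $R\cHom(L,M)\simeq D(L\otimes DM)$ and, for separated $f$,
\begin{equation}\label{eq.dual}
R(f,\alpha)^!\simeq D\,(f,\alpha)^*D,\qquad
R(f,\alpha)_*\simeq D\,R(f,\alpha)_!\,D .
\end{equation}

A \emph{system} on $(X,G)$ is a family $L=(L_\lambda)_{\lambda\in I}$ with
$L_\lambda\in\Dbc(X,G,\Qllb)$. Functors and traces are applied to systems term by
term, and the trace on a complex is the alternating sum of the traces on its
cohomology. The group $G\times W$ acts on $X_\Kb$, and the stabilizer of a point
$x\in X(\Kb)$ acts on the stalk $L_x$.
\end{ssect}

\begin{defn}\label{def.comp}
A family $(t_\lambda)\in\prod_\lambda\Qllb$ is \emph{compatible} if it equals
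$(\iota_\lambda c)$ for some $c\in E$. A system $L$ on $(X,G)$ is
\emph{compatible} if $\Tr(\gamma,L_x)$ is compatible for every $x\in X(\Kb)$ and
every $\gamma\in G\times W$ fixing $x$.
\end{defn}

This is the $E$-compatibility of \cite[1.14]{Zheng}: the pair $(g,\sigma)$ fixes
$x$ exactly when $g$ fixes the closed point of $X$ under $x$ and acts on its
residue field as $\sigma$ does. If two terms of a distinguished triangle are
compatible, so is the third. Since a family is compatible as soon as its
subfamilies with at most two members are, \emph{we may and do assume that $I$ is
finite} and nonempty.

The following lemma is a variant of \cite[8.1]{Illusie}.

\begin{lemm}\label{lemm.rec}
For each $\lambda$, let $V_\lambda$ be a finite-dimensional graded $\Qllb$-vector
space with two automorphisms $\gamma,\tau$. If $\Tr(\gamma\tau^n,V)$ is compatible
for all $n\gg0$, then it is compatible for all $n\in\Z$.
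\end{lemm}

\begin{proof}
Put $a_\lambda(n)=\Tr(\gamma\tau^n,V_\lambda)$, and write
$a_\lambda(n)=\iota_\lambda c(n)$ for $n\ge n_0$. Let $T$ be the shift,
$(Ta)(n)=a(n+1)$. By Cayley--Hamilton, $P_\lambda(T)a_\lambda=0$ for a polynomial
$P_\lambda$ with constant term~$1$. Choose one index $\mu$, and apply an
$E$-linear retraction of $\iota_\mu$ to the coefficients of $P_\mu$. This gives
$P\in E[T]$ with constant term $1$ such that $P(T)c$ vanishes for $n\ge n_0$.
Extend $c$ to $\Z$ by this recurrence. The sequence $a_\lambda-\iota_\lambda c$
vanishes for $n\ge n_0$ and is killed by $P_\lambda\cdot\iota_\lambda P$, whose
constant term is $1$. It is therefore zero, by descending induction.
\end{proof}

In particular, in \ref{def.comp} it suffices to consider $\gamma=(g,\sigma)$ with
$\deg\sigma>0$: apply the lemma with $\tau\in W$ of positive degree fixing $x$.

\begin{theo}[Gabber, Zheng]\label{theo.main}
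Let $K$ be finite or local, and let $(f,\alpha):(X,G)\to(Y,H)$ be a morphism. Let
$L,M$ be compatible systems on $(X,G)$ and $N$ a compatible system on $(Y,H)$.
Then
\[
L\otimes M,\quad R\cHom(L,M),\quad DL,\quad (f,\alpha)^*N,\quad R(f,\alpha)_*L
\]
are compatible. If $f$ is separated, so are $R(f,\alpha)_!L$ and
$R(f,\alpha)^!N$.
\end{theo}

\section{Galois descent and the fixed field of a Weil element}\label{s2}

\begin{ssect}\label{ss.F}
Let $\sigma\in W$ have positive degree. Put $F=\Kb^\sigma$,
$F_n=\Kb^{\sigma^n}$ for $n\ge1$, and $\F_q=\kb^\sigma$. The field $F$ is
perfect, and $\sigma$ generates $\Gal(\Kb/F)$ topologically. Since its image
generates $\Gal(\kb/\F_q)\simeq\hat\Z$, we have
\begin{equation}\label{eq.gal}
\Gal(\Kb/F)\xrightarrow{\ \sim\ }\Gal(\kb/\F_q).
\end{equation}
The finite extensions of $F$ are thus the $F_n$, and $F_n/F$ is cyclic of degree
$n$.

In the finite case put $\cO=F=\F_q$. In the local case let $\cO$ be the valuation
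ring of $F$ and $\fm$ its maximal ideal. Then $\cO$ is henselian with residue
field $\F_q$. By \eqref{eq.gal}, the valuation ring $\cO_n$ of $F_n$ is finite
\'etale over $\cO$. In particular \emph{the value group of $F$ is divisible},
being that of $\Kb$.

The field $F$ is the union of its subfields $K'$ which are finite over $K$ and
have residue field $\F_q$. By a scheme over $F$ or $\cO$, or a complex on such a
scheme, we always mean one obtained by base change from a scheme of finite type
over some $K'$ or $\cO_{K'}$, or from a constructible complex on it. All our
constructions can be made over a large enough $K'$, so only the usual noetherian
formalism is needed. For an $F$-scheme $X$, we write $\RG(X,-)$ and $\RG_c(X,-)$
for the cohomology of $X_\Kb$.

A system $L$ on an $F$-scheme $X$ is called \emph{compatible} if
$\Tr(\sigma^n,L_x)$ is compatible for all $n\ge1$ and $x\in X(F_n)$. This
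property is preserved by inverse image, by extension by zero, and by replacing
$(\sigma,F)$ with $(\sigma^n,F_n)$.
\end{ssect}

\begin{ssect}\label{ss.twist}
Let a finite group $G$ act on an affine $F$-scheme $X$, let $L$ be an equivariant
complex, and let $g\in G$ have order $m$. The automorphism $(g,\sigma)$ of
$X_{F_m}$ is a descent datum for $F_m/F$. It defines an affine $F$-scheme $X^g$
and a complex $L^g$ on it. Over $\Kb$ the pairs $(X^g,L^g)$ and $(X,L)$ are
identified, and \emph{the action of $\sigma$ on the first is that of $(g,\sigma)$
on the second}. The construction is functorial, and $(DL)^g\simeq D(L^g)$ because
$D$ commutes with \'etale inverse image.

If $(X,G,L)$ comes from a compatible system over $K$, then $L^g$ is compatible,
since $X^g(F_n)$ is the set of fixed points of $(g^n,\sigma^n)$.
\end{ssect}

\begin{prop}\label{prop.red}
Suppose that the following hold for every $\sigma$ of positive degree and every
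compatible system $L$ on an $F$-scheme $X$.

\textup{(A)} If $X$ is separated, $\Tr(\sigma^n,\RG_c(X,L))$ is compatible for
all $n\in\Z$.

\textup{(B)} If $X$ is affine, $DL$ is compatible.

\noindent Then Theorem \ref{theo.main} holds.
\end{prop}

\begin{proof}
The cases of $\otimes$ and $(f,\alpha)^*$ are clear. Note that a point of $X$
fixed by $G$ has a $G$-stable affine open neighbourhood. Indeed, the intersection
of the translates of an affine neighbourhood is stable and separated, and
repeating the construction inside it gives an affine one. In the same way $X$
has a dense $G$-stable affine open subset, and hence a finite stratification by
$G$-stable affine subschemes.

(a) \emph{Duality.} Let $(g,\sigma)$ fix $x\in X(\Kb)$, with $\deg\sigma>0$. To
compute its trace on $(DL)_x$ we may assume $G=\langle g\rangle$, and then $X$
affine. The trace is $\Tr(\sigma,D(L^g)_x)$, which is compatible by (B).

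(b) \emph{The functor $R(f,\Id)_!$.} Let $(g,\sigma)$ fix $y\in Y(\Kb)$, with
$\deg\sigma>0$. We may assume $G=\langle g\rangle$. By base change we may replace
$Y$ by the closed point under $y$, and by stratification we may assume $X$
affine. The trace of $(g,\sigma)$ on $(Rf_!L)_y$ is then the trace of $\sigma$ on
$\RG_c((X^g)_y,L^g)$, where $(X^g)_y$ is the fibre over $y\in Y^g(F)$. It is
compatible by (A).

(c) \emph{The functor $\alpha_*$.} Let $L$ be a compatible system on $(Y,G)$, and
let $(h,\sigma)\in H\times W$ fix $y$. Averaging over $G$ in \eqref{eq.alpha}
gives the usual formula for an induced character,
\[
\Tr((h,\sigma),(\alpha_*L)_y)=\frac1{\#G}
\sum_{\substack{s\in H,\ g\in G\\ \alpha(g)=s^{-1}hs}}\Tr((g,\sigma),L_{ys}).
\]
So $\alpha_*L$ is compatible.

By \eqref{eq.alpha}, \eqref{eq.dual} and the formula for $R\cHom$, it remains
only to treat $R(f,\Id)_*$ when $f$ is not separated. Let $j:U\to X$ be a dense
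$G$-stable affine open subset, with closed complement $i$. There is a
distinguished triangle
\[
R(fi)_*Ri^!L\to Rf_*L\to R(fj)_*j^*L\to .
\]
Since $i$ and $fj$ are separated, $Ri^!L$ and the third term are compatible. The
first term is then compatible by noetherian induction on $X$.
\end{proof}

\section{Stable reduction and the case of curves}\label{s3}

We keep the notation of \ref{ss.F}, and $l$ denotes a prime different from $p$.

\begin{ssect}
Let $\cX$ be an $\cO$-scheme and $y\in\cX(\F_q)$. The \emph{Milnor fibre} at $y$
is
\[
\Phi_y=\Spec\bigl(\cO^{\mathrm{sh}}_{\cX,y}\otimes_\cO F\bigr).
\]
It is a $\Kb$-scheme with an action of $\sigma$, and it is unchanged on passing
to an \'etale neighbourhood of $y$ with the same residue field. A point
$x\in\cX(\cO)$ lifting $y$ gives a $\Kb$-point of $\Phi_y$ fixed by $\sigma$. If
$\cX$ is proper and $M\in\Dbc(\cX_F,\Qlb)$, then
\begin{equation}\label{eq.trace}
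\Tr(\sigma,\RG(\cX_F,M))=\sum_{y\in\cX(\F_q)}\Tr(\sigma,\RG(\Phi_y,M)).
\end{equation}
In the finite case $\RG(\Phi_y,M)=M_y$, and this is Grothendieck's trace formula
\cite[Rapport, 3.2]{SGA4h}. In the local case, the complex of nearby cycles
$R\Psi M$, formed over some $\cO_{K'}$, is constructible
\cite[Th.\ finitude, 3.2]{SGA4h}. Its stalks are the $\RG(\Phi_y,M)$ and its
cohomology is $\RG(\cX_F,M)$ \cite[XIII 2.1]{SGA7}. Restricting its Galois action
to the group \eqref{eq.gal} makes it a complex on $\cX_{\F_q}$, and
\eqref{eq.trace} is the trace formula for that complex.
\end{ssect}

Call a lisse $\Qlb$-sheaf $M$ on a $\Kb$-scheme \emph{small} if it has a lisse
lattice $M_0$, over the integers of a finite extension of $\Q_l$, such that
$M_0/l^2$ is constant. Each $M_0/l^r$ is then a successive extension of copies of
the constant sheaf $\F_l$. A sheaf on an $F$-scheme is called small if it becomes
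so over $\Kb$.

\begin{lemm}\label{lemm.smooth}
Suppose that $\cX$ is smooth over $\cO$ at $y$, that $x\in\cX(\cO)$ lifts $y$,
and that $M$ is a sheaf on $\cX_F$ which is small on $\Phi_y$. Then the
$\sigma$-equivariant restriction map $\RG(\Phi_y,M)\to M_x$ is an isomorphism.
\end{lemm}

\begin{proof}
For the constant sheaf $\F_l$ this is the local acyclicity of smooth morphisms
\cite[XV 2.1]{SGA4}. It follows for $M_0/l^r$ by d\'evissage, and for $M$ by
passing to the limit.
\end{proof}

\begin{ssect}\label{ss.curves}
In \ref{ss.curves} and \ref{prop.curve} we are in the local case. We recall two
facts.

(i) \emph{Stable reduction} (\cite{DM}, \cite[2.7]{Knudsen}). A smooth projective
geometrically connected curve over a discretely valued field, with at least three
distinct marked rational points, extends after a finite extension of the field to
a stable pointed curve over the valuation ring. This model is unique up to unique
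isomorphism. It is flat and projective, its fibres are at worst nodal, the marked
sections are disjoint and lie in the smooth locus, and the dualizing sheaf
twisted by these sections is ample.

Now let $Y$ be a smooth projective curve over $F$, and $S$ a reduced divisor with
at least three points on each component of $Y_\Kb$. Applied to each component,
the theorem gives a model of $(Y,S)$ over some $\cO_n$. By uniqueness and
ampleness it descends along the \emph{\'etale} Galois extension $\cO_n/\cO$. So
$Y$ has a projective nodal model $\cY$ over $\cO$, in whose smooth locus $S$
extends to a divisor $\cS$ finite \'etale over $\cO$.

(ii) \emph{Nodes} (\cite[XV 1.3.2, 2.2]{SGA7}). At a node $y\in\cY(\F_q)$, the
henselization of $\cY$ is isomorphic to that of $\{Q(u,v)=c\}\subset\bA^2_\cO$ at
the origin of the special fibre, where $Q$ is a nondegenerate quadratic form over
$\cO$ and $0\ne c\in\fm$. The group $H^i(\Phi_y,\Z/l^r)$ is free of rank one over
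$\Z/l^r$ for $i=0,1$, and is zero for $i\ge2$. The Kummer classes of the two
linear factors of $Q$ are opposite generators of $H^1(\Phi_y,\mu_{l^r})$. Hence
$\sigma$ acts on $H^1(\Phi_y,\Z_l)$ by $\epsilon_yq$, where $\epsilon_y=1$ if
$\sigma$ preserves the two branches at $y$ and $\epsilon_y=-1$ if it exchanges
them.
\end{ssect}

\begin{prop}\label{prop.curve}
Let $V=Y-S$, with $(Y,S)$ as in \ref{ss.curves}. There are finitely many points
$x_i\in V(F)$ and integers $w_i$ such that, for every $l\ne p$ and every small
$\Qlb$-sheaf $M$ on $V$,
\[
\Tr(\sigma,\RG_c(V,M))=\sum_i w_i\Tr(\sigma,M_{x_i}).
\]
\end{prop}

\begin{proof}
Let $j:V\to Y$ be the inclusion. We apply \eqref{eq.trace} to $\cY$ and $j_!M$,
and compute the term of each $y\in\cY(\F_q)$.

(a) \emph{The point $y$ is smooth and not on $\cS$.} By Hensel's lemma it lifts
to $x\in V(F)$. The term is $\Tr(\sigma,M_x)$, by \ref{lemm.smooth}.

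(b) \emph{The point $y$ is on $\cS$.} The inverse image of $\cS$ in $\Phi_y$ is a
single $\Kb$-point $s$. The map $\RG(\Phi_y,\F_l)\to\RG(s,\F_l)$ is an
isomorphism by local acyclicity, so $\RG(\Phi_y,j_!\F_l)=0$. By d\'evissage
$\RG(\Phi_y,j_!M)=0$, and the term vanishes.

(c) \emph{The point $y$ is a node.} We first lift it to $V(F)$. As the value
group is divisible, $c=a^2e$ with $a\in\fm$ and $e\in\cO^\times$. A nondegenerate
binary form over $\F_q$ is either split or the norm form of $\F_{q^2}$, so it
represents every nonzero element. The smooth conic $Q=e$ therefore has an
$\cO$-point $(u_0,v_0)$, by Hensel's lemma. Then $(au_0,av_0)$ defines a point
$x\in V(F)$ specializing to $y$.

Let $\Pi$ be the maximal pro-$l$ quotient of $\pi_1(\Phi_y,x)$. It carries an
action of $\sigma$, since $\sigma$ fixes $x$. By \ref{ss.curves}~(ii),
$\Hom(\Pi,\Z/l^r)\simeq\Z/l^r$ for all $r$. Thus $\Pi$ is procyclic and infinite,
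that is, $\Pi\simeq\Z_l$, and $\sigma$ acts on $\Hom(\Pi,\Z_l)$ by $\epsilon_yq$.
The map $\RG(\Pi,\F_l)\to\RG(\Phi_y,\F_l)$ is an isomorphism, because it is one
in degrees $0$ and $1$ and both sides vanish in higher degrees. Since $M$ is
small, its monodromy on $\Phi_y$ is a representation $\rho$ of $\Pi$, and
d\'evissage gives $\RG(\Pi,M_x)\simeq\RG(\Phi_y,M)$. The cohomology groups are
therefore $M_x^\Pi$ in degree $0$ and $\Hom(\Pi,(M_x)_\Pi)$ in degree $1$.

For $t\in\Pi$ we have $\rho(t)\equiv1\pmod{l^2}$, so $\log\rho(t)$ is the product
of $\rho(t)-1$ and an automorphism commuting with it. Hence these two groups are
the kernel and the cokernel of the $\sigma$-equivariant map
\[
M_x\to\Hom(\Pi,M_x)=\Hom(\Pi,\Z_l)\otimes M_x,\qquad
m\mapsto\bigl(t\mapsto\log\rho(t)\cdot m\bigr).
\]
The term of $y$ is thus $(1-\epsilon_yq)\Tr(\sigma,M_x)$.

In each case the point $x$ and its coefficient are independent of $l$ and $M$.
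\end{proof}

\begin{ssect}
\emph{Proof of} (A). By \ref{lemm.rec} we may assume $n\ge1$, and then $n=1$
after replacing $\sigma$ by $\sigma^n$. The finite case is the trace formula, so
let $K$ be local. By stratification and extension by zero we may assume
$X=\bA^N_F$. The case $N=1$, applied over all the $F_n$, shows by base change
that direct image with compact support along $\bA^N\to\bA^{N-1}$ preserves
compatibility. So it suffices to treat $N=1$.

As (A) is clear for finite $F$-schemes, we may replace $\bA^1$ by a dense open
subset $U\subset\bA^1-\{0,1\}$ on which the cohomology sheaves of all the
$L_\lambda$ are lisse. Choose a finite \'etale Galois cover $V\to U$, with group
$H$, on which these finitely many sheaves are small. Since
$\RG_c(U,L)=\RG_c(V,L)^H$, we get from \ref{ss.twist}
\[
\Tr(\sigma,\RG_c(U,L))=\frac1{\#H}\sum_{h\in H}\Tr(\sigma,\RG_c(V^h,L|V^h)).
\]
Each cover $V^h\to U$ becomes isomorphic to $V\to U$ over $\Kb$. So the
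cohomology sheaves of $L$ are small on $V^h$, and each geometric component of
$V^h$ has at least three points at infinity. By \ref{prop.curve}, the right-hand
side is a finite $\Q$-linear combination of families $\Tr(\sigma,L_x)$ with
$x\in U(F)$. It is therefore compatible.\qed
\end{ssect}

\section{Nearby cycles and end of the proof of \ref{theo.main}}\label{s4}

In this section $K$ is again finite or local.

\begin{lemm}\label{lemm.cover}
Let $y\in\bP^N(\F_q)$. There is a proper morphism $\pi:\cX\to\bP^N_\cO$ such that
$\cX(\F_q)$ consists of two points, both lying over $y$, at which $\pi$ is
\'etale.
\end{lemm}

\begin{proof}
The map $t\mapsto t^2-t$ on $\F_q$ is not injective, so it misses some value $c$.
Choose an affine open subset $\cU\subset\bP^N_\cO$ containing the finite set
$\bP^N(\F_q)$. By the Chinese remainder theorem there is a function $h$ on $\cU$
with value $0$ at $y$ and value $c$ at the other points of this set. Let $\cX$ be
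the closure in $\bP^N\times\bP^1$, taken over some $\cO_{K'}$, of
\[
\cU'=\{t^2-t=h\}\subset\cU\times\bA^1 .
\]
As $\cU'$ is finite over $\cU$, we have $\pi^{-1}(\cU)=\cU'$. So
$\cX(\F_q)=\{(y,0),(y,1)\}$, and the derivative $2t-1$ is invertible at both
points.
\end{proof}

\begin{ssect}
Let $B$ be the Milnor fibre of $\bA^N_\cO$ at the origin of the special fibre. In
the local case it plays the role of the open unit ball. For a system $M$ on
$\bA^N_F$, an integer $n\ge1$ and an affine linear automorphism $a$ of
$\bA^N_{F_n}$, put
\[
b_{n,a}(M)=\Tr(\sigma^n,\RG(B,a^*M)).
\]
We say that $M$ is \emph{compatible on balls} if all the $b_{n,a}(M)$ are
compatible.
\end{ssect}

\begin{prop}\label{prop.balls}
If $L$ is a compatible system on $\bA^N_F$, then $L$ and $DL$ are compatible on
balls.
\end{prop}

\begin{proof}
Replacing $\sigma$ by $\sigma^n$ and $L$ by $a^*L$, we may assume $n=1$ and
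$a=\Id$. Extend $L$ by zero to $\bP^N_F$, and take $\pi$ as in \ref{lemm.cover},
with $y$ the origin. The Milnor fibres of $\cX$ at its two $\F_q$-points are
identified with $B$, and $D\pi^*L\simeq\pi^*DL$ where $\pi$ is \'etale. So
\eqref{eq.trace} and duality on the proper scheme $\cX_F$ give
\begin{align*}
2\,b_{1,\Id}(L)&=\Tr(\sigma,\RG(\cX_F,\pi^*L)),\\
2\,b_{1,\Id}(DL)&=\Tr(\sigma,\RG(\cX_F,D\pi^*L))
=\Tr(\sigma^{-1},\RG(\cX_F,\pi^*L)).
\end{align*}
Both families are compatible by (A).
\end{proof}

In the finite case $b_{n,a}(M)=\Tr(\sigma^n,M_{a(0)})$, so this already proves
(B), and with it Gabber's theorem. In the local case we still have to recover
stalks from balls. It is enough to do so at general points of the support.

\begin{lemm}\label{lemm.shrink}
Let $M$ be a system on $\bA^N_F$ supported on a closed subscheme $Z$. Let
$x\in Z(F)$ be a point near which $Z$ is smooth and the cohomology sheaves of
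$M|Z$ are lisse. Then $\Tr(\sigma,M_x)=b_{1,a}(M)$ for some $a$.
\end{lemm}

\begin{proof}
We may assume $K$ local. There is an \'etale neighbourhood $(Z',x')$ of $(Z,x)$,
with $x'$ rational over $F$, on which all these cohomology sheaves are small. To
get one, choose a lattice $M_0$ in each sheaf near $x$, and take the product of
the schemes of isomorphisms between $M_0/l^2$ and the inverse image from
$\Spec F$ of its fibre at $x$.

Choose affine coordinates $z_1,\dots,z_N$ centred at $x$ in which $Z$ is defined
near $x$ by polynomials $f_1,\dots,f_d$ with
\begin{equation}\label{eq.lin}
f_i=z_i+(\text{terms of degree}\ge2).
\end{equation}
By the local structure of \'etale morphisms, $Z'$ is defined near $x'$ inside
$\bA^1\times Z$ by one more polynomial $f_0(z_0,\dots,z_N)$, with $x'$ the origin
and $\partial f_0/\partial z_0(0)\ne0$. Taking the linear part of $f_0$ as the new
coordinate $z_0$, we get \eqref{eq.lin} for $i=0$ as well. These descriptions of
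$Z$ and $Z'$ hold where certain polynomials $g(z_1,\dots,z_N)$ and
$g'(z_0,\dots,z_N)$ with constant term $1$ are invertible.

For $r\in F^\times$ of large enough valuation, the polynomials $r^{-1}f_i(rz)$,
$g(rz)$ and $g'(rz)$ have coefficients in $\cO$ and reduce modulo $\fm$ to $z_i$,
$1$ and $1$. Define $\cZ\subset\bA^N_\cO$ by the $r^{-1}f_i(rz)$ for
$1\le i\le d$, and $\cZ'\subset\bA^{N+1}_\cO$ by those for $0\le i\le d$. At the
origin of the special fibre, $\cZ$ is smooth over $\cO$ and $\cZ'\to\cZ$ is
\'etale, by the Jacobian criterion. So $\cZ$ and $\cZ'$ have the same Milnor
fibre $\Phi$ there, and $g(rz)$, $g'(rz)$ are invertible on it.

Put $a(z)=rz$. Then $\Phi$ is the inverse image of $a^{-1}(Z)$ in $B$, and the
map $a:\Phi\to Z$ factors through $Z'$. The cohomology sheaves of $a^*M$ are thus
small on $\Phi$. Applying \ref{lemm.smooth} to $\cZ$ and its zero section gives
$\RG(B,a^*M)=\RG(\Phi,a^*M)\simeq M_x$.
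\end{proof}

\begin{prop}\label{prop.conv}
A system $M$ on $\bA^N_F$ which is compatible on balls is compatible.
\end{prop}

\begin{proof}
We use noetherian induction on a reduced closed subscheme $Z$ on which $M$ is
supported. As $F$ is perfect, $Z$ has a dense smooth open subset $U$ on which the
cohomology sheaves of $M$ are lisse. Consider the distinguished triangle
\[
M_U\to M\to M_{Z-U}\to,
\]
where a subscript denotes restriction followed by extension by zero. By
\ref{lemm.shrink}, applied over each $F_n$ to the points of $U(F_n)$, the system
$M_U$ is compatible. By \ref{prop.balls} it is compatible on balls. Hence so is
$M_{Z-U}$, which is then compatible by induction. Therefore $M$ is compatible.
\end{proof}

\begin{ssect}
\emph{Proof of} (B) \emph{and end of the proof of \ref{theo.main}.} Choose a
closed immersion $i:X\to\bA^N_F$. The system $i_*DL\simeq Di_*L$ is compatible on
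balls by \ref{prop.balls}, and hence compatible by \ref{prop.conv}. This proves
(B), and the theorem follows from \ref{prop.red}.\qed
\end{ssect}

\begin{remq}
Stability under nearby cycles (compare \cite[4.8]{Zheng}) is contained in
\ref{prop.balls}. Let $K$ be local, let a finite group $G$ act by
$\cO_K$-automorphisms on an $\cO_K$-scheme $\cX$ of finite type, and let $L$ be a
compatible system on $(\cX_K,G)$. Then $\Tr(\gamma,(R\Psi L)_y)$ is compatible
for every $y\in\cX(\kb)$ and every $\gamma\in G\times W$ fixing $y$.

Indeed, by \ref{lemm.rec} we may assume $\gamma=(g,\sigma)$ with $\deg\sigma>0$,
and then $G=\langle g\rangle$ and $\cX$ affine. The twist \ref{ss.twist} makes
sense over $\cO$, because $\cO_m/\cO$ is \'etale. Choose a closed immersion
$i:\cX^g\to\bA^N_\cO$ sending $y$ to the origin. The trace in question is
$b_{1,\Id}(i_*L^g)$.
\end{remq}

\end{document}
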